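# K-theory of T-folds and non-geometric orientifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the twisted $K$-theory of T-folds with arbitrary $O(n,n;\mathbb Z)$ monodromy, and the twisted $KR$-theory of their orientifolds, with fixed points allowed. In every geometric duality frame it is the usual twisted theory. A priori, gluing $K$-theory spectra along T-dualities meets an obstruction in every even degree. We prove that all obstructions above degree four vanish, and we identify the remaining anomaly. The proof combines a Stone–von Neumann theorem for $KU$-modules with the hermitian $K$-theory of the integers.

## 1. Introduction

### 1.1 The problem and earlier results

D-brane charges lie in twisted $K$-theory, or in twisted $KR$-theory for an orientifold. T-dual torus bundles have isomorphic charge groups. For complex $K$-theory this is known for circle bundles [BEM], principal torus bundles [BRS], affine torus bundles [B2] and equivariant circle bundles [DS]. The $KR$ version was conjectured by Baraglia [B1], studied in examples in [DMR], and proved for Real affine torus bundles in [B3].

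Hull's *T-folds* [Hu] use T-dualities as transition functions. They have a lattice $\Gamma\cong\mathbb Z^{2n}$ with monodromy in $O(n,n;\mathbb Z)$, and in general no underlying space. Noncommutative and half-geometric duals [MR, NW], and the charge groups proposed in [BP], concern T-folds that are globally dual to a torus bundle. The monodromy then preserves a maximal isotropic sublattice.

The full duality group has been studied as a 2-group [W, KS]. Nikolaus announced related results in a 2014 lecture at ESI, *T-duality in K-theory and elliptic cohomology*. I know of no published construction of $K$-theory for general T-folds, even without an involution.

Isomorphisms between dual frames do not suffice for this. To glue spectra, the isomorphisms must be coherent to all orders. This paper proves that coherence.

### 1.2 Definitions

Spaces are homotopy types. *Additive* means $E_\infty$. *Equivariant* means homotopy coherently $C_2$-equivariant, where $C_2$ acts on $KU$ by conjugation. For a $C_2$-space $M$, let $\mathbb Z_\epsilon$ be the sign local system on $M_{hC_2}$. Backgrounds over $B$ without an involution are the case $M=B\sqcup B$.

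**Twists.** Let $\mathrm{Tw}$ be the infinite loop space of geometric twists, that is, degree shifts and graded gerbes [FHT, BLM]. Its nonzero homotopy groups are $\pi_0=\pi_1=\mathbb Z/2$ and $\pi_3=\mathbb Z_\epsilon$.

The $K$-theory spectrum of graded $C^*$-algebras is lax symmetric monoidal [J] and commutes with conjugation. On elementary algebras it gives the standard equivariant infinite loop map $\mathrm{Tw}\to\mathrm{Pic}(KU)$, which is an isomorphism on $\pi_{\le3}$. Write
$$j:B\mathrm{Tw}\to B\mathrm{Pic}(KU)$$
for its delooping. Twisted $KR$-theory is the homotopy fixed point spectrum of twisted $K$-theory. On finite $C_2$-complexes this agrees with the usual definition, because $KU^{hC_2}=KO$.

**Lattices.** A *split lattice* $(\Gamma,q_0)$ is one isomorphic to $(\mathbb Z^{2n},\sum x_ky_k)$. Its bilinear form $\langle\,,\rangle$ satisfies $\langle\gamma,\gamma\rangle=2q_0(\gamma)$ and is unimodular. A *polarization* is a rank $n$ direct summand $\Lambda$ with $q_0|_\Lambda=0$.

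**Doubled backgrounds.** Let $\mathcal U=\coprod_n\mathcal U_n$ be the space of pairs $(X,q)$, where $X\simeq K(\mathbb Z^{2n},2)$ and $q:X\to K(\mathbb Z,4)$ represents a split form $q_0$ on $\Gamma=\pi_2X$. It is an $E_\infty$-space under $(X\times X',q+q')$, and $C_2$ acts by $q\mapsto-q$.

Let $\mathcal D_n$ be the space of tuples $(X,q,s,u)$, where $s\in X$ and $u$ is a path from $q(s)$ to $0$. The doubled torus is $\Omega_sX$. There is a fibration
$$K(\Gamma,2)\to\mathcal D_n\to BO(n,n;\mathbb Z).$$
A *doubled background* over $M$ is an equivariant map $M\to\mathcal D_n$.

The fibre of $q$ is the classifying space of T-duality triples of [BRS], and $(s,u)$ is a point of it. So a doubled background is a twisted family of T-duality triples.

In a family, fibrewise inversion splits the rational class of $(q,u)$ as $q_0(x)+\langle c,x\rangle$. This defines the *doubled Chern class* $c\in H^2(M_{hC_2};\Gamma\otimes\mathbb Q)$.

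**Spinors.** Let $\mathrm{Cl}(\Gamma)$ be generated over $\pi_*KU=\mathbb Z[\beta^{\pm1}]$ by $\Gamma$ in degree one, with $\gamma^2=q_0(\gamma)\beta$. A *spinor system* is a local system $\mathbb S_*$ on $M_{hC_2}$ of finite free graded $\pi_*KU$-modules, with an isomorphism $\mathrm{Cl}(\Gamma)\cong\mathrm{End}(\mathbb S_*)$. Both $q_0$ and $\beta$ transform by $\mathbb Z_\epsilon$. These are integral, fibrewise analogues of the 4-periodic spinors of a conformal Courant algebroid [B1].

**Geometric backgrounds.** Let $\mathcal G_n$ be the space of pairs $(E,h)$ with $E\simeq T^n$ and $h:E\to K(\mathbb Z,3)$ null-homotopic. A *geometric background* over $M$ is an equivariant map to
$$(\mathcal G_n\times\mathrm{Tw})/K(\mathbb Z,3),\qquad g\cdot(h,\tau_0)=(h+g,\tau_0-g).$$
Thus it is an affine torus bundle $E\to M$ with a twist $\tau=h+\tau_0$. The degree and grading of $\tau$ come from $M$, and its gerbe is trivial on each fibre. The T-duality backgrounds of [B1] are examples.

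### 1.3 Results

Section 3 attaches to every doubled background a family $\mathcal A$ of $KU$-algebras, the twisted group algebra of the doubled torus. In each local duality frame, $\mathcal A$ is the endomorphism algebra of the $K$-theory of the torus fibre.

The obstruction to gluing these local $\mathcal A$-modules is a map $\alpha:\mathcal U\to B\mathrm{Pic}(KU)$. Its 4-truncation is the *anomaly* $\omega:\mathcal U\to B\mathrm{Tw}$.

**Definition.** A *T-fold* over $M$ is a doubled background together with an equivariant null-homotopy of its anomaly.

T-folds are classified by a 3-type, so they involve no data beyond the level of gerbes. Part (4) below characterizes $\omega$ without reference to $K$-theory.

**Theorem A.** Let $M$ be any $C_2$-space and let $n\geq 1$.

1. **Existence.** Every T-fold $\mathfrak T$ over $M$ has a $KO$-module spectrum $KR(\mathfrak T)$. It is natural in $(M,\mathfrak T)$ and satisfies Mayer–Vietoris. It has an Atiyah–Hirzebruch spectral sequence with $E_2^{a,b}=H^a(M_{hC_2};\mathbb S_{-b})$, where $\mathbb S$ is a spinor system determined by $\mathfrak T$.

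2. **Duality.** T-folds with a polarization of the local system $\Gamma$ are equivalent to geometric backgrounds $(E,\tau)$. For every polarization there is a natural equivalence $KR(\mathfrak T)\simeq KR^\tau(E)$.

3. **Obstructions.** For a doubled background, each spinor system $\mathbb S$ determines a class $o(\mathbb S)\in H^4(M_{hC_2};\mathbb Z_\epsilon)$ with rational image $-\frac12\langle c,c\rangle$. The following are equivalent:
   - the local $K$-theories glue, meaning that $\mathcal A\simeq\mathrm{End}(\mathcal K)$ for an equivariant local system $\mathcal K$ of finite free $KU$-modules;
   - the background underlies a T-fold;
   - there is a spinor system with $o(\mathbb S)=0$.

4. **Uniqueness.** Forget the involution. Up to homotopy, $\omega$ is the only additive map that has the standard form (3.1) on polarized pairs and has rational class $-\frac12\langle c,c\rangle$. Over a finite complex, the resulting $K$-theory is independent, up to equivalence, of the choice made in its construction.

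The core of the proof is the following statement.

**Theorem B.** There is an additive equivariant homotopy $\alpha\simeq j\omega$ extending the canonical one on polarized pairs.

This homotopy is the only choice in the construction. It is made once, for all $M$ and $n$.

The use of Thom spectra over tori to produce Azumaya algebras follows Hopkins–Lurie [HL]. The analogy with the Weil representation follows Polishchuk's work on abelian varieties [P].

## 2. Polarizations

Let $\mathrm{Spl}$ and $\mathrm{Pol}$ be the symmetric monoidal groupoids of split lattices and of polarized split lattices. Then
$$\mathrm{Spl}=\coprod BO(n,n;\mathbb Z),\qquad \mathrm{Pol}=\coprod BP_n,\qquad P_n=\wedge^2\mathbb Z^n\rtimes GL_n(\mathbb Z).$$

A *Lagrangian* of $(X,q)$ is a map $i:L\to X$ together with a null-homotopy $t$ of $qi$, where $L\simeq K(\mathbb Z^n,2)$ and $i$ includes $\pi_2L$ as a polarization. Let $\mathcal L$ be the space of tuples $(X,q,i,t)$.

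The *standard model* of a lattice $\Lambda$ is
$$X=L_1\times L_2=K(\Lambda,2)\times K(\Lambda^*,2),$$
with $q$ the pairing. It is functorial in $\Lambda$, because pointed maps $L_1\wedge L_2\to K(\mathbb Z,4)$ form a discrete space. Both axes are Lagrangians.

On $L_1\times_XL_1=L_1\times\Omega L_2$, the two null-homotopies of $q$ differ by
$$\pm\sum y_ke_k\in H^3(L_1\times\Omega L_2).\tag{2.1}$$
Here the $y_k\in H^2(L_1)$ and $e_k\in H^1(\Omega L_2)$ are dual bases.

**Lemma 2.1.** The map $\mathcal U\to\mathrm{Spl}$ is a principal bundle for $\mathcal U_0=K(\mathbb Z,4)$. The map $\mathcal L\to\mathrm{Pol}$ is an equivalence.

*Proof.* The fibre of the first map is the homotopy quotient of the component of $q_0$ in $\mathrm{Map}(K(\Gamma,2),K(\mathbb Z,4))$ by the translations $K(\Gamma,2)$. That component has $\pi_2=\Gamma^*$ and $\pi_4=\mathbb Z$, and no other homotopy. On $\pi_2$ the orbit map is the isomorphism $\gamma\mapsto\langle\gamma,-\rangle$. Only the constants $K(\mathbb Z,4)$ remain.

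For the second map, $(q,t)$ is a pointed map $X/L\to K(\mathbb Z,4)$. Each component of this mapping space is a $K((\Gamma/\Lambda)^*,2)$. We divide by the translations $K(\Lambda,2)$. Since $\Lambda\to(\Gamma/\Lambda)^*$ is an isomorphism, the fibre is contractible. ∎

The space of *polarized pairs* therefore splits additively and equivariantly:
$$\mathcal P:=\mathcal U\times_{\mathrm{Spl}}\mathrm{Pol}\simeq\mathcal L\times K(\mathbb Z,4).$$
The point $((X,q,i,t),k)$ corresponds to $(X,q+k)$.

Let $\mathcal L'_n$ be the space of tuples $(X,q,i,t,s,u)$ of rank $n$. Such a tuple gives a torus $E$, the fibre of $i$ over $s$. The difference of $t$ and $u$ gives a map $h:E\to K(\mathbb Z,3)$.

**Lemma 2.2.** This construction is an equivariant equivalence $\mathcal L'_n\simeq\mathcal G_n$.

*Proof.* The source is connected and $h=0$ in the standard model, so the map lands in $\mathcal G_n$. It is equivariant by construction. By Lemma 2.1, the source fibres over $BP_n$ with fibre $\mathrm{fib}(q)$. The nonzero homotopy groups are:

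| | $\pi_1$ | $\pi_2$ | $\pi_3$ |
|---|---|---|---|
| $\mathcal L'_n$ | $\wedge^2\Lambda\rtimes GL(\Lambda)$ | $\Lambda\oplus\Lambda^*$ | $\mathbb Z$ |
| $\mathcal G_n$ | $H^2(E)\rtimes GL(H_1E)$ | $H^1(E)\oplus H_1(E)$ | $\mathbb Z$ |

Here $H_1E=\Gamma/\Lambda=\Lambda^*$.

On $\pi_3$, changing $u$ changes $h$ by the same constant, so the map is bijective.

On $\pi_2$, moving $s$ along $\gamma\in\Lambda^*$ gives the torus bundle over $S^2$ with Chern class $\pm\gamma$. Moving $s$ along $\gamma\in\Lambda$ gives the trivial bundle with $h=\pm[S^2]\times\langle\gamma,-\rangle$, by (2.1). So the map is bijective on $\pi_2$.

On $\pi_1$, the general linear quotients are identified. It remains to treat an alternating matrix $(b_{kl})\in\wedge^2\Lambda$. We may compute rationally, since $H^2(E)$ is torsion-free.

The corresponding family $X$ over $S^1$ has a Sullivan model with generators $\theta$ of degree 1 and $x_k,y_k$ of degree 2, where
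$$dx_k=0,\qquad dy_k=\theta\sum_l b_{kl}x_l,\qquad q=\sum x_ky_k.$$
A model for $L$ is obtained by adjoining $e_k$ with $de_k=x_k$. A primitive of $q$ there is
$$t=\sum_k e_ky_k-\theta\sum_{k<l}b_{kl}e_ke_l.$$
It is unique up to exact terms and the classes $\theta y_k$. Setting $x=y=0$ gives $h=\pm\theta\sum_{k<l}b_{kl}e_ke_l$. Hence $\wedge^2\Lambda\to H^2(E)$ is an isomorphism. ∎

## 3. A Stone–von Neumann theorem

Let $\mathrm{Pr}_{KU}$ be the symmetric monoidal $\infty$-category of presentable $KU$-linear categories. The component of its unit $\mathrm{Mod}_{KU}$ is $B\mathrm{Pic}(KU)$. For $q:X\to K(\mathbb Z,4)$, put
$$\mathcal C(X,q)=\operatorname{colim}\big(X\to K(\mathbb Z,4)\to B\mathrm{Pic}(KU)\to\mathrm{Pr}_{KU}\big).$$
This Thom construction is symmetric monoidal in $(X,q)$ [ABG], and it commutes with conjugation.

Limits and colimits over spaces agree in $\mathrm{Pr}_{KU}$. So $\mathcal C(X,q)$ is the category of $q$-twisted local systems of $KU$-modules. A map $g$ of spaces gives the usual adjoints $g_!\dashv g^*\dashv g_*$, which satisfy base change.

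Given $(s,u)$, the stalk functor $s^*$ is conservative and preserves colimits. By Morita theory [SS],
$$\mathcal C(X,q)\simeq\mathrm{Mod}_{\mathcal A},\qquad\mathcal A=s^*s_!KU.$$
The algebra $\mathcal A$ is the $KU$-homology of $\Omega X$ twisted by $\Omega q$.

This twist is null, because $q_0$ is decomposable. Two pointed null-homotopies differ by a line bundle, which acts trivially on classes carried by circles. The Hurewicz map therefore gives a canonical homomorphism $\Gamma\to\pi_1\mathcal A$.

For a Lagrangian $(i,t)$, let $r:L\to *$ be the projection, and define
$$\Phi=r_!\,i^*:\mathcal C(X,q)\to\mathrm{Mod}_{KU}.$$

**Proposition 3.1.** The functor $\Phi$ is an equivalence, additively and equivariantly over $\mathcal L$. Its inverse sends $KU$ to $i_*KU$, whose stalk at $s$ is the $h$-twisted $K$-theory spectrum of $E$. With a suitable sign convention for $\beta$, we have $\pi_*\mathcal A=\mathrm{Cl}(\Gamma)$.

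*Proof.* The functors $r_!$ and $i_!$ are monoidal natural transformations over $\mathcal L$. So is $i^*$, since adjoints in $\mathrm{Pr}_{KU}$ are unique and are preserved by tensor products. All three commute with conjugation. The description of the stalk is base change.

Every point of $\mathcal L$ is equivalent to a product of rank one standard models. So we may take the standard model with $n=1$.

The stalk of $i_*KU$ is then $KU^{S^1}$, with basis $1,e$. The generator $\gamma_2\in\pi_1\Omega L_2$ acts by rotating the circle:
$$1\mapsto0,\qquad e\mapsto\pm1.$$
By (2.1), the circle $\Omega L_1$ acts through the Poincaré line bundle. Its generator $\gamma_1$ therefore acts by
$$1\mapsto\pm\beta e,\qquad e\mapsto0.$$

These two operators generate $\pi_*\mathrm{End}(KU^{S^1})$. This module and $\pi_*\mathcal A$ are both free of rank four, so $\mathcal A\simeq\mathrm{End}(KU^{S^1})$. Moreover $\gamma_1^2=\gamma_2^2=0$ and $\gamma_1\gamma_2+\gamma_2\gamma_1=\pm\beta$, which are the Clifford relations.

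By Morita theory, tensoring with $i_*KU$ is an equivalence $\mathrm{Mod}_{KU}\to\mathcal C(X,q)$. This functor is $i_*r^*$, because the fibre of $i$ is a finite complex. Its left adjoint is $\Phi$. ∎

Every $(X,q)$ admits a Lagrangian. We therefore get an additive equivariant map
$$\alpha:\mathcal U\to B\mathrm{Pic}(KU),\qquad (X,q)\mapsto\mathcal C(X,q).$$
By Morita theory, a null-homotopy of $\alpha$ over a doubled background is the same as a family $\mathcal K$ with $\mathcal A\simeq\mathrm{End}(\mathcal K)$.

Put $\omega=\tau_{\le4}\alpha$. Proposition 3.1 identifies $\alpha|_{\mathcal P}$ with the composite of $j$ and
$$\mathcal P\simeq\mathcal L\times K(\mathbb Z,4)\longrightarrow K(\mathbb Z,4)\longrightarrow B\mathrm{Tw}.\tag{3.1}$$

### The universal obstruction

Let $w$ be the connective spectrum of $B\mathrm{Tw}$. The map $j$ gives an equivariant splitting
$$\Sigma\,\mathrm{pic}(KU)\simeq w\oplus y,\qquad y=\tau_{\ge6}\Sigma^2gl_1KU.$$

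Let $\mathbf k$ be the algebraic $K$-theory spectrum of $\mathbb Z$, and let $\mathbf{gw}$ be the group completion of $\mathrm{Spl}$.

Betley [Be] proved that $H_*(GL_\infty(\mathbb Z);F(\mathbb Z^\infty))=0$ for every polynomial functor $F$ with $F(0)=0$. Apply this to $F=\wedge^m\wedge^2$, $m>0$, in the Hochschild–Serre spectral sequence of $P_\infty$. The group completion theorem then shows that $(\Gamma,\Lambda)\mapsto\Lambda$ induces $\mathrm{Pol}^{\mathrm{gp}}\simeq\mathbf k$. This equivalence is equivariant for the trivial action on $\mathbf k$.

By Lemma 2.1, $\mathrm{Pol}$ and $\mathrm{Spl}$ are the $E_\infty$-quotients of $\mathcal P$ and $\mathcal U$ by $K(\mathbb Z,4)$. Hence
$$N:=\mathrm{cofib}(\mathcal P^{\mathrm{gp}}\to\mathcal U^{\mathrm{gp}})\simeq\mathrm{cofib}(\mathrm{hyp}:\mathbf k\to\mathbf{gw}).$$
The $y$-component of $\alpha$, with its null-homotopy on $\mathcal P$, defines an equivariant map of spectra
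$$f:N\to y.$$
**Theorem B is the statement that $f$ is equivariantly null.**

## 4. Two computations

**Lemma 4.1.** The map $f$ is zero on homotopy groups. The rational class of $\omega$ on $\mathcal D_n$ is $-\frac12\langle c,c\rangle$.

*Proof.* Repeat the definitions with $\mathbb Q$ in place of $\mathbb Z$ and $KU_{\mathbb Q}$ in place of $KU$. Lemma 2.1 holds with the same proof.

Rationalization gives an equivalence
$$\mathcal C(X,q)\otimes KU_{\mathbb Q}\simeq\mathcal C(X_{\mathbb Q},q_{\mathbb Q}),$$
because on algebras it is induced by the rational equivalence $\Omega X\to\Omega X_{\mathbb Q}$. The same holds for $L$, so the equivalence is compatible with $\Phi$. Every rational Lagrangian is equivalent to a rationalized integral one, so $\Phi$ is also an equivalence over $\mathbb Q$.

We obtain a map
$$f':N'\to\mathrm{cofib}\big(\Sigma^4H\mathbb Q\to\Sigma\,\mathrm{pic}(KU_{\mathbb Q})\big),\qquad N'=\mathrm{cofib}(\mathrm{Pol}_{\mathbb Q}^{\mathrm{gp}}\to\mathrm{Spl}_{\mathbb Q}^{\mathrm{gp}}).$$
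In degrees $\ge6$, its composite with $N\to N'$ induces the rationalization of $\pi_*f$.

Let $\psi$ be the $E_\infty$-automorphism of $KU_{\mathbb Q}$ with $\psi\beta=4\beta$. It is compatible with multiplication by 4 on $\Sigma^4H\mathbb Q$, since maps of rational spectra are determined by their effect on homotopy. Let $\mu$ be the operation $q\mapsto4q$. Transport of structure gives $\psi f'\simeq f'\mu$.

On the groupoids $\mathrm{Spl}_{\mathbb Q}$ and $\mathrm{Pol}_{\mathbb Q}$, multiplication by 2 gives compatible monoidal isomorphisms $\mu\cong\mathrm{id}$. So $\psi f'\simeq f'$. But $\psi$ acts in degree $2m\ge6$ by $4^{m-1}$. Thus $f'$ vanishes on homotopy in these degrees. Since $\pi_*y$ is torsion-free and concentrated in these degrees, $\pi_*f=0$.

For the second claim, work on the rational version of $\mathcal D_n$ and put $O=O(n,n;\mathbb Q)$. By Leray–Hirsch, its fourth rational cohomology is
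$$H^4(O;\mathbb Q)\oplus H^2(O;\Gamma)\oplus\mathbb Q\langle c,c\rangle.$$
The middle term vanishes, because the central element $-1$ acts on $\Gamma$ by $-1$.

Write the class of $\omega$ as $\rho+m\langle c,c\rangle$. By the argument above, $\mu^*$ multiplies it by 4. On the other hand $\mu^*\rho=\rho$ and $\mu^*\langle c,c\rangle=4\langle c,c\rangle$. So $\rho=0$.

To find $m$, fix a standard model $(X,q)$ and take the family $(X,\,q-q(s),\,s)$ over $s\in X$. Its class $c$ is the tautological class. Its anomaly is $-q(s)$, by (3.1). Hence $m=-\frac12$. ∎

Write $KU_p$ for the $p$-completion of $KU$. The Bousfield–Kuhn functor [Ku] factors $K(1)$-localization through $\Omega^\infty$. Consequently, a map of spectra into a suspension of $KU_p$ is null if it is null on the identity component of the infinite loop space.

The lattice $\Lambda\oplus\Lambda^*$ has two polarizations, both additive in $\Lambda$. They give two null-homotopies of $\mathbf k\to\mathbf{gw}\to N$, and hence a map
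$$\delta:\Sigma\mathbf k\to N.$$
Its composite with $N\to\Sigma\mathbf k$ is $\pm(1-D)$, where $D$ is the duality $\Lambda\mapsto\Lambda^*$.

**Lemma 4.2.** The composite of $f\delta$ with any map $y\to\Sigma^2KU_p$ is non-equivariantly null.

*Proof.* Over $BGL_n(\mathbb Z)$, the adjoint of $f\delta$ is the class in $\mathrm{Pic}(KU)/\mathrm{Tw}$ of $(\Phi_2\Phi_1^{-1})^{\pm1}$. Here $\Phi_1$ and $\Phi_2$ belong to the two axes of the standard model.

Let $A=\Omega L_2$, viewed as a compact torus. Since $L_1\times_XL_2$ is a point, base change and Atiyah duality give, $GL_n(\mathbb Z)$-equivariantly,
$$\Phi_2(i_{1*}KU)=(KU^{A})_{hA}\simeq KU\wedge S^{-\mathrm{Lie}A}.\tag{4.1}$$
By the Thom isomorphism, this family lifts to $\mathrm{Tw}$.

The resulting map $\mathbf k\to\Sigma KU_p$ is therefore null on each $BGL_n(\mathbb Z)$. The groups $KU_p^*(BGL_n(\mathbb Z))$ are profinite, so there is no $\lim^1$ term. Hence the map is null on $BGL(\mathbb Z)^+$. Now apply the Bousfield–Kuhn functor. ∎

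## 5. The spectrum $N$

Call a class in $KU_p^*(Y)$ *negligible* if it induces zero on $\pi_mY$ for all large $m$. Recall that $KU_p^*(Y)$ is unchanged when $Y$ is replaced by a highly connected cover.

By cofinality, $\mathbf{gw}$ agrees in positive degrees with the classical Grothendieck–Witt spectrum of quadratic forms over $\mathbb Z$. We use the following known results.

**(F1)** [C+, HS] There is a cofibre sequence
$$\mathbf k_{hD}\xrightarrow{\ \mathrm{hyp}\ }\mathbf{gw}\to\ell,\qquad \ell\simeq\tau_{\ge4}L^s(\mathbb Z).$$
The homotopy orbits are for the duality involution, not for our $C_2$-action. The groups $\pi_*\mathbf{gw}$ are finitely generated, with $\pi_2=(\mathbb Z/2)^2$ and $\pi_3=\mathbb Z/24$. Also $\ell[\frac12]\simeq\tau_{\ge4}KO[\frac12]$ [LN].

**(F2)** [Bo, We] In positive degrees, $\pi_*\mathbf{gw}\otimes\mathbb Q$ lies in degrees $0\bmod4$, and $\pi_*\mathbf k\otimes\mathbb Q$ lies in degrees $1\bmod 4$. The unit map from the sphere spectrum to $\mathbf k$ is an isomorphism on $\pi_{\le2}$. On $\pi_3$ it is the inclusion $\mathbb Z/24\subset\mathbb Z/48$.

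**(F3)** After 2-completion and passage to highly connected covers,
$$\mathbf k\simeq\mathrm{fib}\big(KO\xrightarrow{(\psi^3-1)\circ(-\otimes\mathbb C)}KU\big),\qquad \mathbf{gw}\simeq KO\oplus L_{K(1)}S^0.$$
The first equivalence is the cartesian Bökstedt square [RW, We], and the map $\mathbf k\to KO$ is $\Lambda\mapsto\Lambda\otimes\mathbb R$.

For the second, [C+] allows us to replace $\mathbb Z$ by $\mathbb Z[\frac12]$. By [BK, Theorem A], the resulting spectrum is the pullback of the sum map $ko\oplus ko\to ko$ along $GW(\mathbb F_3)\to ko$. It is therefore $ko\oplus GW(\mathbb F_3)$. In high degrees $GW(\mathbb F_3)$ is the fibre of $\psi^3-1$ on $KO$ [Fr].

**(F4)** The groups $KU_p^{\mathrm{odd}}(KO)$ and $KU_p^{\mathrm{odd}}(KU)$ vanish. In degree zero the groups are $\mathbb Z_p[[\mathbb Z_p^\times/\pm1]]$ and $\mathbb Z_p[[\mathbb Z_p^\times]]$, topologically spanned by Adams operations. A class is thus a measure, and it acts on homotopy by its moments. By Stone–Weierstrass, negligible classes on $KO$ and on $KU$ are zero.

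**Lemma 5.1.**

(a) We have $\pi_0N=\pi_3N=0$. Also $H^1(N;\mathbb Z_p)=H^3(N;\mathbb Z_p)=0$ and $H^2(N;\mathbb Z_p)=\mathbb Z_p/2$.

(b) The rational homotopy of $N$ is even, and $C_2$ acts on $\pi_{2m}N\otimes\mathbb Q$ by $(-1)^{m-1}$.

*Proof.* (a) Let $\sigma$ be the sign representation. By (F1) there is a cofibre sequence
$$(S^\sigma\wedge\mathbf k)_{hD}\to N\to\ell.\tag{5.1}$$
The unit of $\mathbf k$ is $D$-invariant, and by (F2) its cofibre is 2-connected. Since $\ell$ is 3-connected, the induced map $\Sigma^\infty\mathbb{RP}^\infty=(S^\sigma)_{hD}\to N$ has 3-connected cofibre.

It follows that $\pi_0N=0$, $\pi_2N=\mathbb Z/2$, $H_1N=\mathbb Z/2$, $H_2N=0$, and $H_3N$ is finite. This gives the stated cohomology groups.

Since $\pi_2\mathbf{gw}$ has order 4 and $\pi_2N$ has order 2, the map $\mathrm{hyp}$ is injective on $\pi_2\mathbf k=\mathbb Z/2$.

On $\pi_3\mathbf k=\mathbb Z/48$, the duality fixes $\mathbb Z/24$, so it is multiplication by 1 or 25. The composite of $\mathrm{hyp}$ with the forgetful map is $1+D$, whose image has order 24. So $\mathrm{hyp}$ is onto $\pi_3\mathbf{gw}$. Hence $\pi_3N=0$.

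(b) By (F2), rationally $\pi_{4m}N=\pi_{4m}\mathbf{gw}$ for $m>0$, $\pi_{4m+2}N=\pi_{4m+1}\mathbf k$, and the odd groups vanish. The action on $\mathbf k$ is trivial.

The lattice $(\Gamma,q_0)\oplus(\Gamma,-q_0)$ has the diagonal polarization. So the sum of the identity and the involution of $\mathbf{gw}$ factors through $\mathbf k$. It therefore vanishes on $\pi_{4m}\otimes\mathbb Q$ for $m>0$. ∎

The space of orthogonal decompositions $\Gamma\otimes\mathbb R=V_+\oplus V_-$ into positive and negative subspaces is contractible. Negating $q_0$ exchanges $V_+$ and $V_-$. A polarization identifies both with $\Lambda\otimes\mathbb R$, by projection.

So $V_+-V_-$ defines an equivariant map
$$v:N\to\mathrm{cofib}(ko\xrightarrow{\Delta}ko\oplus ko)=\Sigma^{1-\sigma}ko\to\Sigma^{1-\sigma}KU\simeq\Sigma^2KU.$$
The last step is Real Bott periodicity.

The underlying class of $v$ in $KU^0(N)$ has nonzero first Chern class in $H^2(N;\mathbb Z_2)$. Indeed, on the subgroup of $O(1,1;\mathbb Z)$ that exchanges the two axes, it is $1-\sigma\otimes\mathbb C$.

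**Lemma 5.2.** We have $KU_2^{\mathrm{odd}}(N)=0$, and negligible classes in $KU_2^{\mathrm{even}}(N)$ are zero.

*Proof.* From (F3) and (F4) we read off three facts.

- $KU_2^0(\mathbf k)=\mathbb Z_2[[\mathbb Z_2^\times/\pm1]]/(\psi^3-1)=\mathbb Z_2$, generated by $\Lambda\otimes\mathbb C$.
- $KU_2^0(\Sigma\mathbf k)$ injects into $KU_2^0(KU)$, so it contains no nonzero negligible class.
- $KU_2^1(\mathbf{gw})=0$, and the negligible classes in $KU_2^0(\mathbf{gw})$ form the summand $KU_2^0(L_{K(1)}S^0)=\mathbb Z_2$.

Consider the exact sequence
$$KU_2^0(\Sigma\mathbf k)\to KU_2^0(N)\to KU_2^0(\mathbf{gw})\xrightarrow{\mathrm{hyp}^*}KU_2^0(\mathbf k)\to KU_2^1(N)\to0.$$
The class $V_+\otimes\mathbb C$ maps to the generator of $KU_2^0(\mathbf k)$. Hence $KU_2^1(N)=0$.

The class $\Gamma\otimes\mathbb C$ is negligible, because flat bundles have trivial rational Chern classes. It maps to twice the generator. So $\mathrm{hyp}^*$ is nonzero, and hence injective, on the negligible summand $\mathbb Z_2$.

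Now let $x\in KU_2^0(N)$ be negligible. Its image on $\mathbf{gw}$ is negligible and is killed by $\mathrm{hyp}^*$, so that image is zero. Thus $x$ comes from some $x'\in KU_2^0(\Sigma\mathbf k)$. By (F2), $N\to\Sigma\mathbf k$ is rationally surjective on homotopy in large degrees. So $x'$ is negligible, and therefore zero. ∎

## 6. Proof of Theorem B

Write $F(-,-)$ for mapping spectra. We must show that $f=0$ in $\pi_0F(N,y)^{hC_2}$.

**Step 1: completion.** The fibre of $y\to\prod_py_p$ is rational, with homotopy in odd degrees. By Lemma 5.1(b), every equivariant map from $N$ to this fibre is null. So it suffices to show that each $f_p:N\to y_p$ is equivariantly null.

**Step 2: the logarithm.** The logarithm $gl_1KU\to KU_p$ is natural in the $E_\infty$-ring, and hence equivariant. By Rezk's formula [R], it is multiplication by $1-p^{m-1}$ on $\pi_{2m}$ for $m>0$. This is a unit when $m\ge2$. We obtain an equivariant fibre sequence
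$$y_p\xrightarrow{\log}\Sigma^2KU_p\to\tau_{\le4}\Sigma^2KU_p.$$

Put $U=F(N,\Sigma^2KU_p)$ and $T=F(N,\tau_{\le4}\Sigma^2KU_p)$. By Lemma 5.1(a), the only homotopy group of $T$ in positive degrees is
$$\pi_2T=H^2(N;\mathbb Z_p)=\mathbb Z_p/2.$$
The map $\pi_2U=KU_p^0(N)\to\pi_2T$ is the first Chern class. There is an exact sequence
$$\pi_1U^{hC_2}\to\pi_1T^{hC_2}\to\pi_0F(N,y_p)^{hC_2}\xrightarrow{\log}\pi_0U^{hC_2}.$$

We claim that the first map is onto. For odd $p$ its target is zero. For $p=2$ its target is $H^1(C_2;\pi_2T)=\mathbb Z/2$.

Multiplication by $v$ gives an equivariant map $KU\to U\to T$. It is onto on $\pi_2$, because $c_1(v)\ne0$. It therefore induces an isomorphism on $H^1(C_2;\pi_2)$. The generator of $H^1(C_2;\pi_2KU)$ detects $\eta\in\pi_1KO$. So $\eta v$ maps to the generator of $\pi_1T^{hC_2}$, which proves the claim.

It now suffices to prove that $\log f_p=0$ in $\pi_0U^{hC_2}$.

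**Step 3: odd primes.** Here $\pi_0U^{hC_2}$ injects into $\pi_0U$, so we may forget the action.

Split $\mathbf k[\frac12]=\mathbf k^+\oplus\mathbf k^-$ into eigenspectra of $D$. By (F1), the fibre of $N[\frac12]\to\Sigma\mathbf k^-$ is $\ell[\frac12]$. The restriction of $\pm\delta/2$ to $\Sigma\mathbf k^-$ is a section. Hence
$$N[\tfrac12]\simeq\Sigma\mathbf k^-\oplus\tau_{\ge4}KO[\tfrac12].\tag{6.1}$$
On the first summand, $\log f_p$ vanishes by Lemma 4.2. On the second it is negligible by Lemma 4.1, so it vanishes by (F4).

**Step 4: the prime 2.** By Lemma 5.2, $\pi_{\mathrm{odd}}U=0$, and $\pi_0U$ embeds in
$$\prod_m\mathrm{Hom}(\pi_{2m}N,\pi_{2m-2}KU_2).$$
In particular $\pi_0U$ is torsion-free. By Lemma 5.1(b), $C_2$ acts trivially on this product. So it acts trivially on $\pi_0U$, and by $-1$ on $\pi_{-2}U=\beta^{-1}\pi_0U$.

It follows that the forgetful map $\pi_mU^{hC_2}\to\pi_mU$ is zero for $m=-1$ and $m=-2$.

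Wood's theorem says that $KO\wedge C\eta\simeq KU$. So $KU\wedge C\eta\simeq KU\otimes_{KO}KU$ is coinduced, and $U^{hC_2}\wedge C\eta\simeq U$. The kernel of the forgetful map therefore consists exactly of the multiples of $\eta$.

By Lemmas 4.1 and 5.2, $x=\log f_2$ lies in this kernel. So $x=\eta x_1$, with $x_1$ in degree $-1$. The forgetful map vanishes in that degree, so $x_1=\eta x_2$. It vanishes in degree $-2$, so $x_2=\eta x_3$. Since $U^{hC_2}$ is a $KO$-module and $\eta^3=0$ in $\pi_*KO$, we get $x=\eta^3x_3=0$. ∎

## 7. Proof of Theorem A

Fix a homotopy as in Theorem B. Let $\mathcal F_n$ be the fibre of $\omega:\mathcal D_n\to B\mathrm{Tw}$, so that a T-fold is an equivariant map $M\to\mathcal F_n$.

**(1)** On $\mathcal F_n$, the null-homotopy of $\omega$ gives a null-homotopy of $\alpha$. This is a family of equivalences $\mathrm{Mod}_{KU}\to\mathcal C(X,q)$. Let $\mathcal K$ be the stalk at $s$ of the image of $KU$. It is an equivariant local system of $KU$-modules on $\mathcal F_n$. Define
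$$KR(\mathfrak T)=\Big(\lim_M\mathcal K\Big)^{hC_2}.$$

Naturality, Mayer–Vietoris and the spectral sequence hold for the sections of any local system of spectra. By Proposition 3.1, $\mathbb S=\pi_*\mathcal K$ is a spinor system.

**(2)** A point of $\mathcal F_n\times_{\mathrm{Spl}}\mathrm{Pol}$ consists of:

- a tuple $(X,q,i,t)\in\mathcal L$ and a point $k\in K(\mathbb Z,4)$;
- a point $s\in X$ and a null-homotopy $u$ of $q(s)+k$;
- a null-homotopy $\nu$ of the image of $k$ in $B\mathrm{Tw}$.

Projection to $k$ has fibre $\mathcal L'_n\times\mathrm{Tw}$, on which $\Omega K(\mathbb Z,4)$ acts by changing $u$ and $\nu$. By Lemma 2.2, the total space is $(\mathcal G_n\times\mathrm{Tw})/K(\mathbb Z,3)$. The twist $\tau:E\to\mathrm{Tw}$ is the loop in $B\mathrm{Tw}$ formed from $t$, $u$ and $\nu$.

The homotopy of Theorem B restricts on $\mathcal P$ to the one given by $\Phi$. So the image of $KU$ is $i_*$ of the unit object, where $q+k$ is trivialized on $L$ by $t$ and $\nu$. By base change, its stalk at $(s,u)$ is the $\tau$-twisted $K$-theory of the torus $E$. Taking sections over $M$ and homotopy fixed points gives the twisted $KR$-theory of the total space.

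**(3)** The first condition says that $\alpha$ is equivariantly null on $M$. The second says the same of $\omega$. They are equivalent because $\omega=\tau_{\le4}\alpha$ and $\alpha\simeq j\omega$.

At a point of $\mathcal D_n$, the null-homotopies of $\tau_{\le2}\omega$ form the 1-truncation of the space of equivalences $\mathrm{Mod}_{KU}\to\mathcal C(X,q)$. Taking homotopy groups of the stalk maps this groupoid naturally to the groupoid of spinor modules for $\mathrm{Cl}(\Gamma)$.

This map is an equivalence. By graded Morita theory, each groupoid has two isomorphism classes, exchanged by the shift, and automorphism group $\pm1$.

A spinor system is therefore the same as a lift of $\omega$ to the fibre $K(\mathbb Z,4)$ of $B\mathrm{Tw}\to\tau_{\le2}B\mathrm{Tw}$. Let $o(\mathbb S)$ be the class of this lift. Then $\omega$ is null if and only if some $o(\mathbb S)$ vanishes.

Its rational value is given by Lemma 4.1, since $H^4(M_{hC_2};\mathbb Q_\epsilon)$ injects into $H^4(M;\mathbb Q)$.

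**(4)** Another additive extension of (3.1) differs from $\omega$ by a map $N\to w$. By [BLM], $w\simeq\tau_{\ge1}\Sigma^4I_{\mathbb Z}$, where $I_{\mathbb Z}$ is the Anderson dual of the sphere. Since $\pi_0N=\pi_3N=0$,
$$[N,w]=\mathrm{Hom}(\pi_4N,\mathbb Z).$$
The map $\pi_4\mathbf{gw}\to\pi_4N$ is rationally onto. So such a difference is detected in $H^4(BO(n,n;\mathbb Z);\mathbb Q)$ for large $n$. That group injects into $H^4(\mathcal D_n;\mathbb Q)$ by Leray–Hirsch. Hence the rational class determines the extension.

Two choices in Theorem B differ by an element $g\in\pi_1F(N,y)$. We claim that $\pi_1F(N,y_p)=0$ for every $p$. Step 2 shows that $\pi_2U\to\pi_2T$ is onto. So we need only check that $KU_p^{\mathrm{odd}}(N)=0$.

For $p=2$ this is Lemma 5.2. For odd $p$, Dwyer and Mitchell [DM] show that $KU_p^0(\mathbf k)=\mathbb Z_p$. This group contains the nonzero self-dual class $\Lambda\otimes\mathbb C$, so $KU_p^0(\mathbf k^-)=0$. The claim follows from (6.1) and (F4).

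For a finite complex $B$, the pullback of $g$ lies in the finitely generated group $y^{-1}(B)$. It vanishes in every $p$-completion, so it is zero. The two null-homotopies of $\alpha$ over $B$ are therefore homotopic, and they give equivalent local systems $\mathcal K$. ∎

## 8. Examples and scope

**Geometric T-duality.** For families built from the standard model, the two axes give the two legs of a T-duality triple. Theorem A(2) identifies their twisted $KR$-theories. This is an isomorphism of the kind conjectured in [B1] and proved in [B3]. Formula (4.1) accounts for the shift by the vertical tangent bundle.

**A T-fold with no geometric frame.** Let $\Gamma=M_2(\mathbb Z)$ with $q_0=\det$. A pair $(A,A')\in SL_2(\mathbb Z)^2$ acts on $\Gamma$ by $x\mapsto AxA'^{-1}$. It acts on the even and odd spinor lattices by $A$ and $A'$. Using it as monodromy over $S^1$ defines a T-fold $\mathfrak T$.

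Every polarization consists of the matrices with image in a fixed rational line, or of those with kernel containing one. If $A$ and $A'$ are both hyperbolic, there is therefore no polarization on any finite cover. The spectral sequence gives
$$K^0(\mathfrak T)=\mathbb Z^2/(A'-1)\mathbb Z^2,\qquad K^1(\mathfrak T)=\mathbb Z^2/(A-1)\mathbb Z^2.$$

**Where Theorem B is needed.** The obstructions it removes lie in $H^{2m}(M_{hC_2};\mathbb Z_\epsilon^{\otimes(m-1)})$ for $m\ge3$. These groups can be nonzero once $\dim M\ge6$. If the involution has a fixed point, infinitely many of them are nonzero.

**Scope.** Uniqueness is proved only without the involution. For orientifolds we fix one universal choice in Theorem B. We do not treat singular fibres, differential refinements, or genuine equivariance for larger orbifold groups.
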